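\documentclass[12pt,reqno]{amsart}

\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Des}{\mathscr{D}}
\newcommand{\sym}[1]{\mathfrak{S}_{#1}}
\newcommand{\Rad}{\mathsf{Rad}}
\newcommand{\soc}{\mathsf{Soc}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\End}{\mathsf{End}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\Span}{\mathsf{Span}}
\newcommand{\GL}{\mathrm{GL}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
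\newtheorem*{main}{Theorem}
\numberwithin{equation}{section}

\begin{document}
\title[The Representation Type of the Descent Algebras by Counting]{The Representation Type of the Descent Algebras by Counting Conjugate Subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Building on work of Schocker, Erdmann and Lim determined the representation type of the descent algebra of every irreducible finite Coxeter group other than $\E_8$. In types $\D$, $\E$, $\FF$ and $\HH$ their proof rests on Ext-quivers found by computer. We give a short proof by hand. It also shows that the descent algebra of $\E_8$ is wild in every characteristic.
\end{abstract}

\maketitle

\section{Introduction}

By Drozd's theorem \cite{Drozd}, a finite-dimensional algebra over an algebraically closed field has finite, tame or wild representation type. The usual way to decide which is to find the Ext-quiver of the algebra. For an algebra defined over $\Z$ this can be laborious, since the quiver changes with the characteristic.

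The algebras considered here are the descent algebras $\Des_F(W)$, introduced by Solomon \cite{Solomon} for each finite Coxeter group $W$. Their simple modules are one-dimensional, and were described in positive characteristic by Atkinson--Pfeiffer--van Willigenburg \cite{APW}. Schocker \cite{Schocker} found the representation type in type $\A$ and characteristic zero. Erdmann--Lim treated type $\A$ in positive characteristic in \cite{EL1}, and all other irreducible types but $\E_8$ in \cite{EL2}. The proof in \cite{EL2} uses Saliola's quiver in type $\B$ \cite{Saliola}, the homomorphisms of Aguiar--Bergeron--Nyman \cite{ABN}, the idempotents and the bound on exceptional primes of Benson--Lim \cite{BL}, and twenty-eight Ext-quivers computed with Magma. In characteristic zero, Pfeiffer \cite{Pfeiffer} had computed presentations for all exceptional types, including $\E_8$, by machine. The representation type for $\E_8$ is recorded as open in Chen's recent paper on the related Tits algebras \cite{Chen}.

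We reprove the whole classification and add $\E_8$. As in \cite{EL2}, the field is algebraically closed, $p=\infty$ stands for characteristic zero, and $\I_m$ is the dihedral group of order $2m$. We allow $m\geq 3$, so that $\A_2=\I_3$ and $\B_2=\I_4$.

\begin{main}
Let $W$ be an irreducible finite Coxeter group and let $F$ be an algebraically closed field of characteristic $p$. The representation type of $\Des_F(W)$ is as follows.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{l|ccc}
W&p=2&p=3&5\leq p\leq\infty\\ \hline
\A_1,\ \I_m\ (m\text{ odd})&\text{finite}&\text{finite}&\text{finite}\\
\I_m\ (m\text{ even})&\text{tame}&\text{finite}&\text{finite}\\
\A_3,\ \B_3,\ \B_4&\text{wild}&\text{finite}&\text{finite}\\
\A_4&\text{wild}&\text{wild}&\text{finite}\\
\HH_3&\text{wild}&\text{tame}&\text{tame}\\
\D_4,\ \FF_4&\text{wild}&\text{wild}&\text{tame}\\ \hline
\HH_4,\text{ and all groups of rank at least }5&\text{wild}&\text{wild}&\text{wild}
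\end{array}
\]
\end{main}

Call the groups in the last row \emph{large} and the others \emph{small}. The proof has two main steps. First, one inequality among the Cartan numbers over $\CC$ forces wildness in all characteristics at once (Proposition \ref{P:wild}). Second, the Cartan numbers that we need are found by counting conjugate subsets of the Coxeter graph (Proposition \ref{P:count}). For the large groups, therefore, no Ext-quiver is determined and no prime is treated separately. The case $\E_8$, for instance, comes down to exhibiting four conjugate subsets. For the small groups the same count gives the Ext-quivers over $\CC$, and in odd characteristic it remains to merge a few vertices and add loops. Elements are multiplied explicitly only in types $\I_m$, $\A_3$ and $\A_4$.

Several of the ideas come from earlier work. Proposition \ref{P:wild} combines Tits' dimension count, as applied to tame algebras by Drozd and de la Pe\~na \cite{Drozd,dlP}, with the Grassmannian argument behind Geiss' degeneration theorem \cite{Geiss,CB}, carried out over $\Z$. In Proposition \ref{P:count}, the first formula goes back to Bergeron--Bergeron--Howlett--Taylor \cite{BBHT}. The use of the longest element extends a parity argument of Bonnaf\'e--Pfeiffer and Pfeiffer \cite{BP,Pfeiffer}, and part (ii) is a variant of the invariance of restriction maps under normalisers noted in \cite{BP}. For the small groups we follow \cite{EL1,EL2} in reducing extensions modulo $p$, finding loops from the Cartan matrix, counting loops when $p=2$, and removing projective-injective modules. No result of \cite{ABN,BL,EL1,EL2,Pfeiffer,Saliola,Schocker} is assumed.

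Section \ref{S:Prelim} recalls standard facts on representation type and proves the wildness criterion. Section \ref{S:Descent} introduces the descent algebra and proves the counting rules. The small groups are treated in Sections \ref{S:Quivers} and \ref{S:Small}. The large groups are treated in Section \ref{S:Large}, which does not depend on those two sections.

\section{Preliminaries}\label{S:Prelim}

Algebras and modules over a field are finite-dimensional, and modules are left modules unless we say otherwise.

\subsection{Ext-quiver and representation type}

Let $A$ be an $F$-algebra whose simple modules $M_i$ are one-dimensional, and let the $e_i$ be corresponding primitive orthogonal idempotents. The Ext-quiver of $A$ has
\[\dim\Ext^1_A(M_i,M_j)=\dim e_j\bigl(\Rad(A)/\Rad^2(A)\bigr)e_i\]
arrows $i\to j$, and $A$ is a quotient of its path algebra. The separated quiver has two vertices $i,i'$ for each $i$, and an arrow $i\to j'$ for each arrow $i\to j$. We use the following standard results.

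\begin{theorem}\label{T:standard}\
\begin{enumerate}[(i)]
\item \cite{Drozd} If $A$ is not wild, then its indecomposable modules of any given dimension lie in finitely many one-parameter families, constant families being allowed.
\item \cite{Gabriel} The path algebra of a Dynkin quiver has finite type.
\item (See \cite[X.2]{ARS}, \cite{DR} and \cite{Krause}.) The algebra $A/\Rad^2(A)$ has finite type if all components of the separated quiver are Dynkin diagrams. It is tame if all are Dynkin or extended Dynkin diagrams and at least one is extended. Otherwise it is wild, and hence so is $A$.
\item If $Ae_i$ is injective, then $\soc(Ae_i)$ annihilates every indecomposable $A$-module not isomorphic to $Ae_i$.
\end{enumerate}
\end{theorem}

Part (iv) holds because a map from $Ae_i$ which is non-zero on the simple socle is injective, and so splits. By (iii), $A$ is wild whenever the separated quiver has a double edge that meets a further edge.

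\subsection{A criterion for wildness in all characteristics}

For projective modules $P'$ and $P$, put
\[\delta(P',P)=\dim\Hom(P',P)-\dim\End(P)-\dim\End(P').\]

\begin{proposition}\label{P:wild}
Let $\Lambda$ be a ring which is free of finite rank over $\Z$, and write $\Lambda_k=k\otimes_\Z\Lambda$. If $\delta(P',P)>0$ for some projective $\Lambda_\CC$-modules $P'$ and $P$, then $\Lambda_F$ is wild for every algebraically closed field $F$.
\end{proposition}

\begin{proof}
For an algebraically closed field $k$, let $V_d(k)$ be the affine variety of $\Lambda_k$-module structures on $k^d$.

\emph{Step 1: $\dim V_d(\CC)>d^2+d$ for some $d$.} Let $d$ be the least dimension of the cokernel of a homomorphism $P'\to P$, and let $Z$ be the variety of exact sequences
\[P'\xrightarrow{\ f\ }P\xrightarrow{\ g\ }M\longrightarrow 0,\qquad M\in V_d(\CC).\]
The maps $f$ that occur form a dense open subset of $\Hom(P',P)$, and the sequences with a given $f$ form one free $\GL_d$-orbit. So $\dim Z=\dim\Hom(P',P)+d^2$. Now fix a module $M$ that occurs. It is a quotient of the projective module $P$, so $g$ lies in a space $\Hom(P,M)$ of dimension at most $\dim\End(P)$. Once $g$ is fixed, $f$ lies in $\Hom(P',\ker g)$, which for the same reason has dimension at most $\dim\End(P')$. Hence
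\[\dim V_d(\CC)\geq d^2+\delta(P',P).\]
Replacing $P'$ and $P$ by sums of $t$ copies multiplies $\delta$ by $t^2$, while the new $d$ is at most $t\dim P$. A large $t$ gives the claim.

\emph{Step 2: $\dim V_d(F)\geq\dim V_d(\CC)$.} Let $G(k)$ be the projective variety of submodules of codimension $d$ in $\Lambda_k^d$. Consider the pairs $(M,g)$ with $M\in V_d(k)$ and $g:\Lambda_k^d\to M$ a surjective homomorphism. Those with a given $M$ form a non-empty open subset of $M^d$, and those with a given kernel form one free $\GL_d$-orbit. Both kinds of fibre have dimension $d^2$, so $\dim V_d(k)=\dim G(k)$.

Stability under a $\Z$-basis of $\Lambda$ defines a closed subscheme of a Grassmannian over $\Z$. Thus there is a graded quotient $R$ of a polynomial ring over $\Z$ such that $G(k)$ is the variety underlying $\operatorname{Proj}(k\otimes R)$ for every $k$. Each $R_j$ is a finitely generated abelian group, so $\dim_F(F\otimes R_j)\geq\dim_\CC(\CC\otimes R_j)$. Comparing the degrees of the Hilbert polynomials gives $\dim G(F)\geq\dim G(\CC)$.

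\emph{Step 3.} Suppose that $\Lambda_F$ is not wild. A module of dimension $d$ has at most $d$ indecomposable summands. By Theorem \ref{T:standard}(i), $V_d(F)$ is then covered by the $\GL_d$-translates of finitely many families with at most $d$ parameters. So $\dim V_d(F)\leq d^2+d$ for all $d$, contrary to Steps 1 and 2.
\end{proof}

\section{Descent Algebra}\label{S:Descent}

\subsection{Conjugate subsets}

Let $(W,S)$ be a finite Coxeter system; see \cite[Chapter 2]{GP} for the facts in this subsection. For $J\subseteq S$, let $W_J$ be the parabolic subgroup, $\Delta_J$ its set of simple roots (all of unit length), $w_J$ its longest element and $c_J$ a Coxeter element. Conjugation by $w_J$ induces an automorphism $\sigma_J$ of the Coxeter graph of $J$. It is the non-trivial symmetry on each component of type $\A_k$ ($k\geq2$), $\D_k$ ($k$ odd), $\E_6$ or $\I_m$ ($m$ odd), and the identity on the other components. We write $w_0=w_S$ and $\sigma=\sigma_S$.

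The \emph{class} $[J]$ is the set of subsets of $S$ conjugate to $J$ in $W$, and its \emph{rank} is $|J|$. Classes can be read from the graph, because conjugacy is generated by the moves $J\mapsto\sigma_M(J)$ with $J\subseteq M\subseteq S$ \cite[Theorem 2.3.3]{GP}. We write $|\lambda|$ for the number of members of a class $\lambda$, and $\lambda\leq\mu$ if a member of $\lambda$ is contained in a member of $\mu$. A class is \emph{connected} if its members have exactly one component.

The group $N_K=\{u\in W:u\Delta_K=\Delta_K\}$ permutes $K$ by conjugation. If $K\subseteq M$ and $\sigma_M(K)=K$, then $w_Mw_K$ lies in $N_K$ and acts on $K$ as $\sigma_M\sigma_K$.

We name classes by their types, and denote the two extreme classes by $\emptyset$ and $S$. The nodes of $\B_n$ are $0,\ldots,n-1$, with the label $4$ between $0$ and $1$, and a component containing $0$ is called $\B_k$ even when $k=1$. The nodes of $\D_n$ are $0,\ldots,n-1$, with $0$ and $1$ both joined to $2$, and $\{0,1\}$ is called $\D_2$. In $\FF_4$, with nodes $1,2,3,4$ in order, $\A_1$, $\A_2$ and $\B_3$ are the classes of $\{1\}$, $\{1,2\}$ and $\{1,2,3\}$, and a star denotes the image under the symmetry of the graph.

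\subsection{General theory}

Let $X_J$ be the set of $w\in W$ such that $w\Delta_J$ consists of positive roots. These are the shortest representatives of the cosets $wW_J$. Put $x_J=\sum_{w\in X_J}w$. Solomon \cite{Solomon} proved that
\begin{equation}\label{E:Solomon}
x_Jx_K=\sum_{L\subseteq K}a_{JKL}x_L,\qquad a_{JKL}=\#\{d\in X_J^{-1}\cap X_K:d^{-1}Jd\cap K=L\}.
\end{equation}
The $x_J$ form a $\Z$-basis of a ring $\Des_\Z(W)$, and $\Des_F(W)=F\otimes_\Z\Des_\Z(W)$. Define linear maps $\chi_K$ by $\chi_K(x_J)=a_{JKK}$. Then
\begin{equation}\label{E:triangular}
xx_K\in\chi_K(x)x_K+\Span\{x_L:L\subsetneq K\}\qquad\text{for all }x.
\end{equation}
So the $\chi_K$ are ring homomorphisms, and they give the composition factors of the regular module of $A=\Des_F(W)$, one for each $K\subseteq S$. In particular $\Rad(A)$ is the intersection of their kernels, and $\dim e_iA$ is the number of subsets $K$ for which $\chi_K$ gives the simple module $M_i$.

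The integer $\chi_K(x_J)$ is the number of fixed points of $W_K$ on $W/W_J$, and also the number of fixed points of $c_K$ \cite[Lemma 1]{APW}. Put $n_J=\chi_J(x_J)=[N_W(W_J):W_J]$. This description has four consequences.
\begin{enumerate}[(a)]
\item $\chi_K$ depends only on $[K]$, and the integer $\chi_K(x_J)$ is non-zero if and only if $[K]\leq[J]$.
\item $n_J$ divides every $\chi_K(x_J)$, since $N_W(W_J)/W_J$ acts freely on the fixed points.
\item If the $p'$-parts of $c_K$ and $c_L$ are conjugate, then $\chi_K=\chi_L$ over $F$.
\item The classes $[J]$ with $n_J\neq0$ in $F$ give pairwise distinct simple modules, by (a).
\end{enumerate}

Finally, $w_0X_K$ is the set of elements making every root in $\Delta_K$ negative. Inclusion and exclusion gives $w_0x_K=\sum_{L\subseteq K}(-1)^{|L|}x_L$. Hence $w_0=w_0x_S$ lies in $\Des_\Z(W)$, and
\begin{equation}\label{E:sign}
\chi_K(w_0)=(-1)^{|K|}.
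\end{equation}

\subsection{Cartan numbers}

In this subsection $A=\Des_\CC(W)$. By (d), its simple modules $\chi_\lambda$ are indexed by the classes. Choose corresponding primitive orthogonal idempotents $e_\lambda$ that refine the decomposition $1=\frac12(1+w_0)+\frac12(1-w_0)$. Put $P_\lambda=Ae_\lambda$ and
\[C(\lambda,\mu)=\dim e_\lambda Ae_\mu=\dim\Hom(P_\lambda,P_\mu).\]

\begin{proposition}\label{P:count}
Let $\lambda$ be a class and let $K\subseteq S$.
\begin{enumerate}[(i)]
\item We have $\sum_\mu C(\lambda,\mu)=|\lambda|$. The sum over those $\mu$ whose rank has the same parity as that of $\lambda$ is the number of $\sigma$-orbits on $\lambda$.
\item The sum $\sum_{\mu\leq[K]}C(\lambda,\mu)$ is at most the number of $N_K$-orbits on $\{L\in\lambda:L\subseteq K\}$. In particular, $C(\lambda,\lambda)=1$, and $C(\lambda,\mu)=0$ unless $\lambda\leq\mu$.
\item If $\lambda$ is connected and $K$ has at least two components, then $C(\lambda,[K])=0$.
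\end{enumerate}
\end{proposition}

\begin{proof}
Put $v_J=e_{[J]}x_J$. By \eqref{E:triangular}, these elements are unitriangularly related to the $x_J$, so they form a basis of $A$. Therefore $\{v_J:J\in\lambda\}$ is a basis of $e_\lambda A$.

(i) The first assertion is now clear. By \eqref{E:sign} and the choice of idempotents, $w_0e_{[J]}=e_{[J]}w_0=(-1)^{|J|}e_{[J]}$. So the second sum is the dimension of the subspace of $e_\lambda A$ fixed under conjugation by $w_0$. This conjugation permutes the basis, sending $v_J$ to $v_{\sigma(J)}$.

(ii) The span of $\{x_M:M\subseteq L\}$ is a left ideal with composition factors $\chi_M$, so $e_\lambda x_L=0$ unless $\lambda\leq[L]$. For $J\in\lambda$ we have $a_{JKL}=0$ unless $[L]\leq\lambda$. Hence \eqref{E:Solomon} gives
\begin{equation}\label{E:action}
v_Jx_K=\sum_{L\in\lambda,\ L\subseteq K}a_{JKL}v_L,\qquad\text{where}\quad a_{JKL}=\#\{d\in X_K:d\Delta_L=\Delta_J\}.
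\end{equation}
Since $X_Ku=X_K$ for $u\in N_K$, the coefficient $a_{JKL}$ depends only on the $N_K$-orbit of $L$. So the rank of $x_K$, acting on the right module $e_\lambda A$, is at most the number of orbits. The rank is at least the number of non-zero eigenvalues. The eigenvalues are the numbers $\chi_\mu(x_K)$, each taken $C(\lambda,\mu)$ times, and by (a) they are non-zero for $\mu\leq[K]$.

(iii) Write $K=K_1\sqcup K_2$, where $K_1$ and $K_2$ are non-empty and commute. Each $L$ in \eqref{E:action} lies in exactly one of them, say $K_1$. Multiplication is a bijection $X_K\times W_{K_2}\to X_{K_1}$, and $W_{K_2}$ fixes $\Delta_L$. So $a_{JK_1L}=|W_{K_2}|\,a_{JKL}$. It follows that
\[y=x_K-|W_{K_2}|^{-1}x_{K_1}-|W_{K_1}|^{-1}x_{K_2}\]
annihilates $e_\lambda A$. As $\chi_K(y)=n_K\neq0$, this module has no composition factor $\chi_K$.
\end{proof}

\begin{corollary}\label{C:corank2}
If $\lambda$ has rank $|S|-2$, then $C(\lambda,S)$ is one less than the number of $\sigma$-orbits on $\lambda$.
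\end{corollary}

\begin{proof}
The only classes $\mu\geq\lambda$ with rank of the same parity are $\lambda$ and $S$.
\end{proof}

\subsection{Type $\A$ descent algebra}

For $W=\A_{n-1}=\sym{n}$, subsets of $S$ correspond to compositions of $n$, and \eqref{E:Solomon} takes the following form \cite[Proposition 1.1]{GR}. The product $x_\alpha x_\beta$ has one term $x_\gamma$ for each matrix of non-negative integers with column sums $\alpha$ and row sums $\beta$, where $\gamma$ lists the non-zero entries row by row.

\begin{lemma}\label{L:typeA}
Let $p$ be arbitrary.
\begin{enumerate}[(i)]
\item We have $\dim\Rad^2(\Des_F(\A_3))\geq1$ and $\dim\Rad^2(\Des_F(\A_4))\geq4$.
\item The algebra $\Des_F(\A_3)$ is a quotient of $\Des_F(\A_4)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $\beta$ is a rearrangement of $\alpha$, then $x_\alpha-x_\beta$ lies in the radical. Put $a=x_{(n-1,1)}-x_{(1,n-1)}$. For $n=4$ we have $a^2=x_{211}-2x_{121}+x_{112}$. For $n=5$ the following products are linearly independent:
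\begin{align*}
a(x_{41}-x_{14})&=x_{311}-2x_{131}+x_{113},& a(x_{311}-x_{131})&=x_{2111}-2x_{1211}+x_{1121},\\
a(x_{23}-x_{32})&=x_{221}-2x_{212}+x_{122},& a(x_{131}-x_{113})&=x_{1211}-2x_{1121}+x_{1112}.
\end{align*}

(ii) We use the map of \cite{BGR}. For a composition $\alpha$ of $5$, let $\partial(x_\alpha)$ be the sum of the $x_\beta$ over all ways of obtaining $\beta$ by lowering one part of $\alpha$ by $1$, a zero part being deleted. In $F\sym5$ we have $x_{41}x_\beta=x_{(\beta,1)}$ for $x_\beta\in F\sym4$, so the matrix rule gives $xx_{41}=x_{41}\partial(x)$. Left multiplication by $x_{41}$ is injective on $F\sym4$, so $\partial$ is an algebra homomorphism. It is surjective because $\partial(x_{(\beta_1+1,\beta_2,\ldots)})$ is $x_\beta$ plus terms with larger first part.
\end{proof}

\section{The Ext-quivers of the Descent Algebras of Small Groups}\label{S:Quivers}

In this section $W$ is small and has rank at least $2$, and $Q$ is the Ext-quiver of $\Des_\CC(W)$.

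\subsection{Characteristic zero}

\begin{lemma}\label{L:Q0}
The table lists the classes with more than one member, their sizes, and all arrows of $Q$. Moreover, $\Rad^2(\Des_\CC(W))=0$ unless $W$ is $\A_3$ or $\A_4$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|l}
W&\text{classes and sizes}&\text{arrows}\\ \hline
\I_m,\ m\text{ even}&\text{none}&\text{none}\\
\I_m,\ m\text{ odd}&\A_1\,(2)&S\to\A_1\\
\A_3&\A_1\,(3),\ \A_2\,(2)&S\to\A_2\to\A_1\\
\B_3&\A_1\,(2)&S\to\A_1\\
\HH_3&\A_1\,(3)&S\rightrightarrows\A_1\\
\A_4&\A_1\,(4),\ \A_2\,(3),\ \A_3\,(2),&S\to\A_3\to\A_2\to\A_1,\\
&\A_1^2\,(3),\ \A_2\A_1\,(2)&S\to\A_2\A_1\to\A_1^2\\
\B_4&\A_1\,(3),\ \A_2\,(2),\ \B_1\A_1\,(2)&\A_2\leftarrow S\to\B_1\A_1,\quad\A_3\to\A_1\leftarrow\B_3\\
\D_4&\A_1\,(4),\ \A_2\,(3)&S\rightrightarrows\A_2,\quad\A_3^{(i)}\to\A_1\ (i=1,2,3)\\
\FF_4&\A_1\,(2),\ \A_1^*\,(2),\ \A_1\A_1^*\,(3)&S\rightrightarrows\A_1\A_1^*,\quad\B_3\to\A_1,\quad\B_3^*\to\A_1^*
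\end{array}
\]
Here the $\A_3^{(i)}$ are the three classes of type $\A_3$ in $\D_4$.
\end{lemma}

\begin{proof}
The classes are read from the graphs. Let $A=\Des_\CC(W)$; the numerals (i)--(iii) refer to Proposition \ref{P:count}. As $\dim e_\lambda\Rad(A)=|\lambda|-1$, an arrow ends at $\lambda$ if and only if $|\lambda|>1$. Its source is strictly above $\lambda$, by (ii). This settles $\I_m$.

For $\B_3$, $\HH_3$, $\B_4$, $\D_4$ and $\FF_4$ we have $\sigma=1$. By (i) and (ii), if $\lambda\neq\mu$ and $C(\lambda,\mu)\neq0$, then the ranks of $\lambda$ and $\mu$ are $1$ and $3$, or $2$ and $4$. So $\Rad^2(A)=0$, and there are $C(\lambda,\mu)$ arrows $\mu\to\lambda$. Corollary \ref{C:corank2} gives the arrows from $S$. It remains to take $|S|=4$, a class $\lambda$ of rank $1$ with $|\lambda|>1$, and $|K|=3$. By (ii) and (iii), $C(\lambda,[K])=0$ unless $K$ is connected and contains at least two members of $\lambda$. In that case $C(\lambda,[K])\leq1$ by (ii): either $K$ has type $\B_3$ and contains just two members, or it has type $\A_3$ and is reversed by $w_0w_K$. In $\B_4$, $\D_4$ and $\FF_4$ there are $2$, $3$ and $1$ such subsets $K$ respectively. This number is $|\lambda|-1$, so by (i) each contributes one arrow.

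For $\A_3$ and $\A_4$ the radical has dimension $3$ and $9$. By Lemma \ref{L:typeA}(i) there are at most $2$ and $5$ arrows. So each listed class $\lambda$ is the end of exactly one arrow $\mu\to\lambda$. Then $e_\lambda\Rad(A)$ is a quotient of $e_\mu A$, whence $|\mu|\geq|\lambda|-1$. If $\lambda=\A_k$, then $\mu$ is connected by (iii), and so $\mu=\A_{k+1}$. If $\lambda=\A_2\A_1$, then $\mu=S$. If $\lambda=\A_1^2$, then $\mu$ is $\A_3$ or $\A_2\A_1$, and (ii) excludes $\A_3$.
\end{proof}

\subsection{Reduction modulo $p$}

Assume in this subsection that $p\geq3$, or that $W=\I_m$ with $m$ odd. Write $\lambda\equiv\mu$ if $\chi_\lambda=\chi_\mu$ over $F$.

\begin{lemma}\label{L:merge}
The only relations $\equiv$ between distinct classes are the following.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|c|l}
W&p&\text{relations}\\ \hline
\I_m,\ m\text{ odd}&2&\emptyset\equiv\A_1\\
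\I_m&p\mid m&\emptyset\equiv S\\
\A_3,\ \B_3,\ \HH_3,\ \D_4&3&\emptyset\equiv\A_2\\
\A_4&3&\emptyset\equiv\A_2,\quad\A_1\equiv\A_2\A_1\\
\B_4&3&\emptyset\equiv\A_2,\quad\B_1\equiv\B_1\A_2\\
\FF_4&3&\emptyset\equiv\A_2\equiv\A_2^*\equiv S,\quad\A_1\equiv\A_1\A_2^*,\quad\A_1^*\equiv\A_2\A_1^*\\
\A_4&5&\emptyset\equiv S\\
\HH_3&5&\emptyset\equiv\I_5
\end{array}
\]
\end{lemma}

\begin{proof}
Each relation $\emptyset\equiv S$ holds because $p$ divides the index of every proper parabolic subgroup. The others follow from (c). To see that there are no more, it suffices by (d) to check that $p\nmid n_J$ for the last class of each chain and for every class not listed.

We have $n_\emptyset=|W|$, and $n_J\leq2$ if $|J|\geq|S|-1$. The other values are standard \cite{Howlett,GP}. In types $\A$ and $\B$ they are $\prod_ia_i!$ and $\prod_i2^{a_i}a_i!$ respectively, where $a_i$ is the number of factors $\sym{i}$ of $W_J$, for $i\geq1$. In $\HH_3$ the value for $\A_1$ is $4$. In $\D_4$ it is $2$ for $\A_2$ and $8$ for the other classes of rank $1$ or $2$. In $\FF_4$ it is $48$ for $\A_1,\A_1^*$, it is $12$ for $\A_2,\A_2^*$, and it is $8$ and $4$ for $\B_2$ and $\A_1\A_1^*$.
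\end{proof}

Let $\overline Q$ be obtained from $Q$ by merging equivalent vertices. The two tables show that $\overline Q$ has no loops or oriented cycles, and that arrows which are not parallel in $Q$ do not become parallel in $\overline Q$.

\begin{lemma}\label{L:Qp}
The Ext-quiver of $A=\Des_F(W)$ contains $\overline Q$ together with a loop at each merged vertex. Unless $W=\FF_4$ and $p=3$, it has no other arrows, and $\dim\Rad^2(A)=\dim\Rad^2(\Des_\CC(W))$.
\end{lemma}

\begin{proof}
Regard $\chi_\mu$ and $\chi_\lambda$ as $\Des_\Z(W)$-modules of rank one. A resolution of $\chi_\mu$ by finitely generated free modules splits over $\Z$. Applying $\Hom(-,\chi_\lambda)$ therefore gives a complex of finitely generated free abelian groups that computes $\Ext^1(\chi_\mu,\chi_\lambda)$ over every field. The ranks of its differentials over $F$ are at most their ranks over $\CC$. So the Ext-quiver of $A$ contains $\overline Q$.

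For vertices $i,j$ of $\overline Q$, lifting of idempotents gives
\begin{equation}\label{E:Cartanp}
\dim e_iAe_j=\sum_{\lambda\in i,\ \mu\in j}C(\lambda,\mu);
\end{equation}
see \cite[Theorem 8]{APW}. Thus $e_iAe_j\neq0$ only if $\overline Q$ has a path from $j$ to $i$. As there are no oriented cycles, $e_iAe_jAe_i=0$ for $j\neq i$, and so $e_i\Rad^2(A)e_i=(e_i\Rad(A)e_i)^2$. If $i$ is a merged vertex, then $e_i\Rad(A)e_i$ is non-zero by \eqref{E:Cartanp}. Being nilpotent, it differs from its square, and there is a loop at $i$.

Outside the excluded case, classes are merged in pairs. If there are $g$ pairs, the radical has dimension greater by $g$ than over $\CC$. Its square has at least the dimension that it has over $\CC$: by Lemma \ref{L:Q0} the latter is $1$ for $\A_3$, $4$ for $\A_4$ and $0$ otherwise, and Lemma \ref{L:typeA}(i) applies. So the Ext-quiver has at most $g$ more arrows than $Q$. We have found $g$ more, and both assertions follow.
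\end{proof}

\section{The Representation Type of the Descent Algebras of Small Groups}\label{S:Small}

\begin{theorem}\label{T:small}
If $W$ is small, then $A=\Des_F(W)$ has the representation type stated in the Introduction.
\end{theorem}

We divide the proof into three lemmas.

\begin{lemma}\label{L:p2}
Let $p=2$. Then $A$ is tame if $W=\I_m$ with $m$ even, and wild if $W$ is small of rank $3$ or $4$.
\end{lemma}

\begin{proof}
Suppose first that $w_0$ is central. We argue as in \cite[Lemma 4.3]{EL2}. For $J\neq S$, the element $w_0$ has order $2$ in $N_W(W_J)/W_J$, so $n_J$ is even. By (b), $A$ is local and its radical is spanned by the $x_J$ with $J\neq S$. By \eqref{E:triangular}, $\Rad^2(A)$ lies in the span of the $x_L$ with $|L|\leq|S|-2$. So there are at least $|S|$ loops, and $A$ is wild if $|S|\geq3$.

For $W=\I_{2\ell}$, let $y,z$ be the two elements $x_J$ with $|J|=1$. Using \eqref{E:triangular} and counting the terms in $\Z W$, we find
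\[y^2-2y=z^2-2z=(\ell-1)x_\emptyset,\qquad yz=zy=\ell x_\emptyset.\]
As $(\ell-1)^2-\ell^2$ is odd, the commutative local algebra $A$ has simple socle $Fx_\emptyset=\Rad^2(A)$, and is therefore self-injective. The separated quiver is a double edge, so $A$ is tame by Theorem \ref{T:standard}(iii) and (iv).

Only $\A_3$ and $\A_4$ remain, and by Lemma \ref{L:typeA}(ii) we may take $W=\A_3$. By (c) and (d) there are two simple modules. One, at a vertex $v$ say, comes from the class $\A_2$, and the other comes from all remaining classes. By (b), the radical has basis $a=x_{31}+x_{13}$, $x_{22}$, $x_{211}$, $x_{121}$, $x_{112}$, $x_{1111}$. Work modulo the ideal $Fx_{1111}$ and let $r\in\Rad(A)$. By \eqref{E:triangular}, $rx_\beta=0$ if $\beta$ has three parts. With $b=x_{211}+x_{112}$, the matrix rule gives the other products:
\[
\begin{array}{c|ccccc}
r&a&x_{22}&x_{211}&x_{121}&x_{112}\\ \hline
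ra&b&b&0&b&0\\
rx_{22}&0&0&b&b&b
\end{array}
\]
So $\dim\Rad^2(A)\leq2$, and there are at least four arrows. At most one ends at $v$, since $\dim e_vA=2$. Thus three end at the other vertex, and two of these have the same source. In the separated quiver a double edge meets a further edge, so $A$ is wild.
\end{proof}

\begin{lemma}\label{L:notA}
Theorem \ref{T:small} holds for $\I_m$, $\B_3$, $\B_4$, $\HH_3$, $\D_4$ and $\FF_4$ when $p\geq3$, and for $\I_m$ with $m$ odd when $p=2$.
\end{lemma}

\begin{proof}
We apply Lemma \ref{L:Qp} and Theorem \ref{T:standard}(iii). For $\D_4$ and $\FF_4$ with $p=3$, there is a loop at one end of the double arrow, so $A$ is wild. In all other cases $\Rad^2(A)=0$ and the Ext-quiver is known. For $\I_m$, $\B_3$ and $\B_4$, every component of the separated quiver is a Dynkin diagram of type $\A$, so $A$ has finite type. For $\HH_3$ with $p\geq3$, and for $\D_4$ and $\FF_4$ with $p\geq5$, one component is a double edge and the others are Dynkin diagrams, so $A$ is tame.
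\end{proof}

\begin{lemma}\label{L:A34}
Let $p\geq3$ and let $W$ be $\A_3$ or $\A_4$. Then $A$ is wild if $W=\A_4$ and $p=3$, and has finite type otherwise.
\end{lemma}

\begin{proof}
The Ext-quiver is given by Lemma \ref{L:Qp}. If $p\nmid|W|$, it is a union of Dynkin quivers and $A$ has finite type.

Let $W=\A_4$ and $p=3$. The merged vertices are $u=\{\A_1,\A_2\A_1\}$ and $v=\{\emptyset,\A_2\}$. In the separated quiver, three arms meet at $u'$:
\[u'\leftarrow S\to\A_3',\qquad u'\leftarrow u\to(\A_1^2)',\qquad u'\leftarrow v\to v'\leftarrow\A_3.\]
This tree properly contains the extended Dynkin diagram $\widetilde\E_6$, so $A$ is wild.

In the two remaining cases there is one merged vertex $i$. It contains $\emptyset$, and $\dim e_iAe_i=2$ by \eqref{E:Cartanp}. The element $\varepsilon=x_\emptyset=\sum_{w\in W}w$ satisfies $x\varepsilon=\varepsilon x=\chi_\emptyset(x)\varepsilon$ and $\varepsilon^2=0$. So it represents the loop at $i$, and its product with any arrow, on either side, is zero.

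Let $W=\A_3$ and $p=3$, with arrows $\alpha:S\to\A_2$ and $\beta:\A_2\to\A_1$. Then $\Rad^2(A)=F\beta\alpha\neq0$, and $Ae_S$ has basis $e_S,\alpha,\beta\alpha$ and socle $F\beta\alpha$. The injective hull of this socle has dimension $\dim e_{\A_1}A=3$, so $Ae_S$ is injective. The components of the separated quiver have type $\A$, so $A$ has finite type by Theorem \ref{T:standard}(iii) and (iv).

Let $W=\A_4$ and $p=5$, so that the loop is at $S$. We split this vertex; compare the radical embeddings in \cite{EL1}. Given an $A$-module $M$, choose a vector space decomposition $e_SM=U\oplus\varepsilon M$. Every arrow vanishes on $\varepsilon M$. Placing $U$ at $S$ and $\varepsilon M$ at $\bullet$, we obtain a representation of the quiver
\[
\begin{array}{ccccccccccc}
&&&&\bullet\\
&&&&\uparrow\\
\A_1^2&\leftarrow&\A_2\A_1&\leftarrow&S&\to&\A_3&\to&\A_2&\to&\A_1
\end{array}
\]
of Dynkin type $\E_7$. We recover $M$ by adding together the spaces at $S$ and $\bullet$, an operation that preserves direct sums and isomorphisms. So each indecomposable $A$-module arises from one of the finitely many indecomposable representations of this quiver.
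\end{proof}

\begin{proof}[Proof of Theorem \ref{T:small}]
The algebra $\Des_F(\A_1)=F\sym2$ has finite type. Lemmas \ref{L:p2}, \ref{L:notA} and \ref{L:A34} cover the other cases.
\end{proof}

\section{The Representation Type of the Descent Algebras of Large Groups}\label{S:Large}

\begin{theorem}\label{T:large}
If $W$ is large, then $\Des_F(W)$ is wild for every $p$.
\end{theorem}

By Proposition \ref{P:wild}, we need only find projective $\Des_\CC(W)$-modules with $\delta(P',P)>0$. Throughout this section the numerals (i)--(iii) refer to Proposition \ref{P:count}. By (ii), $C(\lambda,\mu)=0$ for distinct classes of equal rank.

\begin{lemma}\label{L:generic}
If $W$ is large and is not $\B_5$ or $\D_5$, then $\delta(P',P)>0$ for some projective modules $P'$ and $P$.
\end{lemma}

\begin{proof}
Let $\lambda$ run over the classes of rank $|S|-2$, and put $m_\lambda=C(\lambda,S)$ and $q=\sum_\lambda m_\lambda^2$. For $P=P_S^{\oplus2}$ and $P'=\bigoplus_\lambda P_\lambda^{\oplus m_\lambda}$ we have
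\[\delta(P',P)=2q-4-q=q-4.\]
We show that $q\geq5$ by counting $\sigma$-orbits as in Corollary \ref{C:corank2}.

\emph{Type $\A_{n-1}$, $n\geq6$.} A class consists of the rearrangements of a composition, and $\sigma$ is reversal. The classes of $(n-3,2,1)$ and $(n-2,1,1)$ have three and two orbits, so $q\geq4+1$.

\emph{Type $\B_n$, $n\geq6$.} For $a>b\geq1$ with $k=n-a-b\geq0$, the two subsets
\begin{equation}\label{E:pairs}
S\setminus\{k,n-a\}\qquad\text{and}\qquad S\setminus\{k,n-b\}
\end{equation}
are fixed by $\sigma$ and exchanged by $\sigma_{S\setminus\{k\}}$. Their class $\B_k\A_{a-1}\A_{b-1}$ determines $(a,b)$, and has $m_\lambda\geq1$. There are six pairs with $a+b\leq6$.

\emph{Type $\D_n$, $n\geq6$.} The subsets \eqref{E:pairs} serve in the same way when $k\geq2$. They give two classes if $n=6$, and at least four if $n\geq7$. A further class contains $\{0,2,\ldots,n-2\}$, $\{1,2,\ldots,n-2\}$ and $\{2,\ldots,n-1\}$. It has $m_\lambda\geq2$ for even $n$ and $m_\lambda\geq1$ for odd $n$. So $q\geq5$.

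\emph{Exceptional types.} Number $\HH_4$ as $1,2,3,4$, with the label $5$ between $1$ and $2$. Number $\E_n$ as the chain $1,3,4,\ldots,n$ with $2$ joined to $4$. In the table, $st$ stands for $S\setminus\{s,t\}$. Consecutive entries of a row share an omitted node $s$ and are exchanged by $\sigma_{S\setminus\{s\}}$. The entries of a row lie in different $\sigma$-orbits.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|l|c}
W&\lambda&\text{members}&m_\lambda\\ \hline
\HH_4&\A_1^2&24,\ 23,\ 13&\geq2\\
&\A_2&12,\ 14&\geq1\\ \hline
\E_6&\A_2\A_1^2&14,\ 34,\ 35&\geq2\\
&\A_4&12,\ 13&\geq1\\ \hline
\E_7&\A_4\A_1&23,\ 26,\ 56,\ 57&\geq3\\ \hline
\E_8&\A_4\A_2&24,\ 26,\ 56,\ 58&\geq3
\end{array}
\]
In each case $q\geq5$.
\end{proof}

\begin{lemma}\label{L:B5}
The conclusion of Lemma \ref{L:generic} holds for $W=\B_5$.
\end{lemma}

\begin{proof}
The class $\A_1$ has four members and $\sigma=1$. By (i)--(iii), $C(\A_1,\mu)=0$ unless $\mu\geq\A_1$ is connected and of odd rank, that is, unless $\mu$ is $\A_1$, $\A_3$, $\B_3$ or $S$. The subset of type $\B_3$ contains only two members of $\A_1$, and a subset $K$ of type $\A_3$ is reversed by $w_0w_K$. So (ii) gives $C(\A_1,\B_3)\leq1$ and $C(\A_1,\A_3)\leq1$, and then (i) gives $C(\A_1,S)\geq1$.

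The subsets \eqref{E:pairs} give four classes $\lambda$ with $C(\lambda,S)\geq1$, namely $\B_2\A_1$, $\B_1\A_2$, $\A_2\A_1$ and $\A_3$. Take
\[P=P_S^{\oplus4},\qquad P'=P_{\A_1}\oplus\bigl(P_{\B_2\A_1}\oplus P_{\B_1\A_2}\oplus P_{\A_2\A_1}\oplus P_{\A_3}\bigr)^{\oplus2}.\]
Then $\dim\Hom(P',P)\geq4\cdot9=36$, while $\dim\End(P)=16$ and $\dim\End(P')\leq1+16+2=19$. So $\delta(P',P)\geq1$.
\end{proof}

\begin{lemma}\label{L:D5}
The conclusion of Lemma \ref{L:generic} holds for $W=\D_5$.
\end{lemma}

\begin{proof}
Here we write a subset as the string of its elements. The map $\sigma$ exchanges $0$ and $1$. We use the classes
\begin{gather*}
\A_4=\{0234,1234\},\qquad\D_2\A_1=\{013,014\},\\
\A_3=\{023,123,234\},\qquad\A_2=\{02,12,23,34\},\qquad\A_2\A_1=\{024,124,034,134\}.
\end{gather*}
By (i) and Corollary \ref{C:corank2}, $C(\A_4,S)=C(\D_2\A_1,S)=1$. We claim that each class $\lambda$ in the second line satisfies
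\[C(\lambda,\A_4)+C(\lambda,S)\geq2.\]

Let $K=0123$. Every connected class other than $\A_4$ and $S$ is at most $[K]$, and $w_0w_K$ exchanges $0$ and $1$. So the members of $\A_3$ inside $K$ form one $N_K$-orbit, and those of $\A_2$ form at most two. By (i)--(iii), the sum in the claim is at least $3-1$ for $\A_3$, and at least $4-2$ for $\A_2$.

The classes strictly above $\lambda=\A_2\A_1$ are $\A_4$, $S$, $[0124]$ and $[0134]$. Each of $0124$ and $0134$ contains two members of $\lambda$, and those in $0134$ are exchanged by $w_0w_{0134}$. By (ii), $C(\lambda,[0124])\leq1$ and $C(\lambda,[0134])=0$. So the sum is at least $4-1-1$, and the claim is proved.

Next, $w_{0123}w_{123}$ exchanges $12$ and $23$, so $C(\A_2,\A_3)=0$ by (ii). Also $C(\A_2,\A_2\A_1)=C(\A_2,\D_2\A_1)=0$ by (iii). Take
\[P=\bigl(P_S\oplus P_{\A_4}\bigr)^{\oplus2},\qquad P'=P_{\D_2\A_1}\oplus\bigl(P_{\A_3}\oplus P_{\A_2}\oplus P_{\A_2\A_1}\bigr)^{\oplus2}.\]
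Then $\dim\Hom(P',P)\geq2+4\cdot6=26$, while $\dim\End(P)=12$ and $\dim\End(P')=13$. So $\delta(P',P)\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:large}]
Apply Proposition \ref{P:wild} to $\Lambda=\Des_\Z(W)$, with the modules supplied by Lemmas \ref{L:generic}, \ref{L:B5} and \ref{L:D5}.
\end{proof}

Theorems \ref{T:small} and \ref{T:large} together prove the theorem stated in the Introduction.

\begin{thebibliography}{99}

\bibitem{ABN} M. Aguiar, N. Bergeron and K. Nyman, The peak algebra and the descent algebras of types $B$ and $D$, Trans. Amer. Math. Soc. 356 (2004), 2781--2824.

\bibitem{APW} M. D. Atkinson, G. Pfeiffer and S. J. van Willigenburg, The $p$-modular descent algebras, Algebr. Represent. Theory 5 (2002), 101--113.

\bibitem{ARS} M. Auslander, I. Reiten and S. O. Smal\o, Representation Theory of Artin Algebras, Cambridge University Press, 1995.

\bibitem{BL} D. J. Benson and K. J. Lim, Projective modules and cohomology for integral basic algebras, Int. Math. Res. Not. IMRN 2025, no. 9, rnaf105.

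\bibitem{BBHT} F. Bergeron, N. Bergeron, R. B. Howlett and D. E. Taylor, A decomposition of the descent algebra of a finite Coxeter group, J. Algebraic Combin. 1 (1992), 23--44.

\bibitem{BGR} F. Bergeron, A. Garsia and C. Reutenauer, Homomorphisms between Solomon's descent algebras, J. Algebra 150 (1992), 503--519.

\bibitem{BP} C. Bonnaf\'e and G. Pfeiffer, Around Solomon's descent algebras, Algebr. Represent. Theory 11 (2008), 577--602.

\bibitem{Chen} S. Chen, Representation type and Schurian finiteness of Tits algebras, arXiv:2610.16214.

\bibitem{CB} W. Crawley-Boevey, Tameness of biserial algebras, Arch. Math. (Basel) 65 (1995), 399--407.

\bibitem{DR} V. Dlab and C. M. Ringel, Indecomposable representations of graphs and algebras, Mem. Amer. Math. Soc. 6 (1976), no. 173.

\bibitem{Drozd} Ju. A. Drozd, Tame and wild matrix problems, in: Representation Theory II, Lecture Notes in Math. 832, Springer, 1980, 242--258.

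\bibitem{EL1} K. Erdmann and K. J. Lim, The representation type of the descent algebras of type $\A$, Sci. China Math. 68 (2025), 2827--2846.

\bibitem{EL2} K. Erdmann and K. J. Lim, The representation type of the descent algebras, arXiv:2604.21619.

\bibitem{Gabriel} P. Gabriel, Unzerlegbare Darstellungen I, Manuscripta Math. 6 (1972), 71--103.

\bibitem{GR} A. M. Garsia and C. Reutenauer, A decomposition of Solomon's descent algebra, Adv. Math. 77 (1989), 189--262.

\bibitem{GP} M. Geck and G. Pfeiffer, Characters of Finite Coxeter Groups and Iwahori--Hecke Algebras, Oxford University Press, 2000.

\bibitem{Geiss} C. Geiss, On degenerations of tame and wild algebras, Arch. Math. (Basel) 64 (1995), 11--16.

\bibitem{Howlett} R. B. Howlett, Normalizers of parabolic subgroups of reflection groups, J. London Math. Soc. (2) 21 (1980), 62--80.

\bibitem{Krause} H. Krause, Stable equivalence preserves representation type, Comment. Math. Helv. 72 (1997), 266--284.

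\bibitem{dlP} J. A. de la Pe\~na, On the dimension of the module-varieties of tame and wild algebras, Comm. Algebra 19 (1991), 1795--1807.

\bibitem{Pfeiffer} G. Pfeiffer, Quiver presentations for descent algebras of exceptional type, arXiv:0810.2743.

\bibitem{Saliola} F. V. Saliola, On the quiver of the descent algebra, J. Algebra 320 (2008), 3866--3894.

\bibitem{Schocker} M. Schocker, The descent algebra of the symmetric group, in: Representations of Finite Dimensional Algebras and Related Topics in Lie Theory and Geometry, Fields Inst. Commun. 40, Amer. Math. Soc., 2004, 145--161.

\bibitem{Solomon} L. Solomon, A Mackey formula in the group ring of a Coxeter group, J. Algebra 41 (1976), 255--268.

\end{thebibliography}
\end{document}
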